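\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Volume, genus and braid index]{The largest volume of a knot with given genus and braid index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest simplicial volume of a knot of genus at most $g$ and braid index at most $b$ is $(g+b)\log b$, up to universal multiplicative constants. When $g\geq b$ this order is attained by hyperbolic knots. In particular, for knots of braid index at most $b$, the optimal linear bound for the hyperbolic volume in terms of the genus has a coefficient of order $\log b$.
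\end{abstract}

\maketitle

For a compact orientable $3$-manifold $M$ whose boundary is empty or consists of tori, let $\vol(M)=v_3\|M,\partial M\|$. Here $\|M,\partial M\|$ is the simplicial volume and $v_3$ is the volume of the regular ideal tetrahedron. For a link $L$ in $S^3$ we write $\vol(L)$ for the volume of its exterior. This is the hyperbolic volume if $L$ is hyperbolic, and in general it is the sum of the volumes of the hyperbolic pieces.

Let $g(K)$ and $b(K)$ be the genus and the braid index of a knot $K$. Neither of them bounds $\vol(K)$: there are genus one knots \cite{br2} and closed $3$-braids \cite{fkp} of arbitrarily large volume. However, Birman and Menasco proved that only finitely many knots have a given genus and a given braid index \cite{bm}. So we may define
\[ V(g,b)=\max\{\vol(K) \mid g(K)\leq g,\ b(K)\leq b\}. \]

\begin{question}
\label{q:main}
How fast does $V(g,b)$ grow?
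\end{question}

We do not know of a conjectured answer in the literature. The best upper bound known to us combines Ito's inequality $c(K)\leq (2b(K)-5)(2g(K)-1+b(K))$ for the crossing number $c(K)$, valid for $b(K)\geq 4$ \cite{it1}, with the fact that volume is at most linear in the crossing number. It gives $V(g,b)=O(b(g+b))$. For comparison, the volume is at most linear in the \emph{canonical} genus \cite{br1}, which might suggest the order $g+b$.

In this note we answer Question \ref{q:main} up to constant factors. The true order lies strictly between these two.

\begin{theorem}
\label{theorem:main}
There are constants $c,C>0$ such that for all $g\geq 1$ and $b\geq 3$,
\[ c\,(g+b)\log b \ \leq\ V(g,b)\ \leq\ C\,(g+b)\log b. \]
\end{theorem}

Knots of braid index at most two have volume zero, so the condition $b\geq 3$ is necessary. The closest earlier estimate of this shape is an upper bound of order $n\log n$ for the volume of a knot with $n$ petals, due to Even-Zohar, Hass, Linial and Nowik (see \cite{ez}). Our upper bound uses the classical relation between flips of triangulations and hyperbolic volume (see \cite{stt}). Our lower bound starts from the great circle links studied by Walsh \cite{wa}.

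Let $\sigma_1,\ldots,\sigma_{n-1}$ be the standard generators of the braid group $B_n$. By a \emph{band} we mean a braid
\[ (\sigma_i\cdots\sigma_{j-1})\,\sigma_j^{\pm1}\,(\sigma_i\cdots\sigma_{j-1})^{-1}\qquad (i\leq j). \]
The closure of a product of $\ell$ bands in $B_n$ bounds a Seifert surface made of $n$ discs and $\ell$ half-twisted strips, called its Bennequin surface. By a \emph{jump} we mean a braid $(\sigma_i\sigma_{i+1}\cdots\sigma_j)^{\pm1}$ or $(\sigma_j\sigma_{j-1}\cdots\sigma_i)^{\pm1}$. If we view braids as motions of points that start and end on $\R\subset\C$, then a jump moves a single point through the upper or the lower half-plane. Every band is a product of at most two jumps.

The upper bound rests on the following output of braid foliation theory.

\begin{theorem}[Ito \cite{it1}]
\label{theorem:ito}
A non-trivial knot $K$ is the closure of a $b(K)$-braid which is a product of $r$ bands and $s$ jumps, in some order, with
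\[ 2r+s\leq 2\,(2g(K)-1+b(K)). \]
\end{theorem}

For $b(K)\geq 4$ this form of the result is recorded in \cite[proof of Theorem 5]{it2}, where $r$ and $s$ count the aa-tiles and the ab-tiles of a minimal genus Seifert surface. For $b(K)\leq 3$ it holds with $s=0$ by Bennequin's theorem \cite{be}.

We will use the following standard properties of the volume \cite[Chapter 6]{th}, \cite{so}.
\begin{enumerate}
\item[(V1)] If there is a map $(M,\partial M)\to(M',\partial M')$ of degree $k$, then $\vol(M)\geq |k|\vol(M')$. Equality holds for coverings.
\item[(V2)] The volume is additive under connected sum and under gluing along incompressible tori. It vanishes on Seifert fibered spaces.
\item[(V3)] Dehn filling does not increase the volume.
\end{enumerate}

We begin with the upper bound. A jump may have up to $b-1$ crossings, and we will show that on average it contributes only $O(\log b)$ to the volume.

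Fix $N\geq 4$. On the circle $\R\cup\{\infty\}$, call the points $1,\ldots,N$ \emph{slots}, and call the points
\[ q_0=q_N=\infty,\qquad q_i=i+\tfrac12\quad(1\leq i\leq N-1) \]
\emph{posts}. Let $S$ be the sphere $\C\cup\{\infty\}$ punctured at all slots and posts. A \emph{swap} is a half twist, of either sign, along an arc that joins two slots through the upper or the lower half-plane. For ideal triangulations $\tau,\tau'$ of $S$, let $d(\tau,\tau')$ be the least number of flips that take $\tau$ to $\tau'$ up to isotopy. This metric is invariant under the mapping class group.

\begin{lemma}
\label{lemma:swap}
There is a universal constant $C_1$ such that $S$ has an ideal triangulation $\tau$ with $d(\tau,h\tau)\leq C_1\log N$ for every swap $h$.
\end{lemma}

\begin{proof}
Join $q_{i-1}$ to $q_i$ by an arc $e_i^+$ in the upper half-plane and by an arc $e_i^-$ in the lower half-plane. These arcs bound a bigon $E_i$ containing the slot $i$. Triangulate $E_i$ by the two real segments from $i$ to $q_{i-1}$ and $q_i$.

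The complement of the bigons consists of two $N$-gons $\Pi^+$ and $\Pi^-$ with vertices $q_0,\ldots,q_{N-1}$. Triangulate both by repeated bisection, starting from the interval $[0,N-1]$: to an interval $[u,v]$ with $v-u\geq2$ assign the triangle $q_uq_mq_v$, where $m=\lfloor (u+v)/2\rfloor$, and continue with $[u,m]$ and $[m,v]$. This defines $\tau$. A path in the dual tree of $\Pi^\pm$ passes through at most $D=2\lceil\log_2N\rceil$ triangles.

By symmetry we may assume that $h$ is a half twist along the arc $a$ that joins the slots $i$ and $j$ through the upper half-plane. The triangles along the dual path from $e_i^+$ to $e_j^+$ form a polygon $\Pi'$ with at most $D$ triangles. The sides $e_i^+$ and $e_j^+$ span a quadrilateral or a triangle $Q\subset\Pi'$. Retriangulate $\Pi'$ so that $Q$ is a union of triangles, and let $\tau'$ be the resulting triangulation of $S$. Any triangulation of $\Pi'$ can be changed to the fan at a given vertex by at most $D$ flips. Hence $d(\tau,\tau')\leq 2D$.

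Now $E=E_i\cup Q\cup E_j$ is a disc with two interior punctures and with three or four punctures on its boundary. Up to isotopy it contains $a$, so $h$ is supported in $E$. There are only finitely many combinatorial possibilities for the triangulated disc $E$ together with the arc $a$, independently of $N$. Any two ideal triangulations of $E$ are related by flips \cite{ha}. Therefore $d(\tau',h\tau')\leq C_0$ for a universal constant $C_0$, and
\[ d(\tau,h\tau)\leq d(\tau,\tau')+d(\tau',h\tau')+d(h\tau',h\tau)\leq 4D+C_0. \qedhere \]
\end{proof}

\begin{lemma}
\label{lemma:upper}
There is a universal constant $C_2$ such that if $b\geq2$ and $\beta\in B_b$ is a product of $\ell$ jumps, then its closure satisfies
\[ \vol(\widehat\beta)\leq C_2\,(\ell+b)\log b. \]
\end{lemma}

\begin{proof}
Put $N=2b$. First we realize $\beta$ as a motion of $b$ marked points among the $N$ slots. Here a \emph{move} takes one marked point to an unoccupied slot through a half-plane.

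Cut the word for $\beta$ into $\lceil \ell/b\rceil$ blocks of at most $b$ jumps. A block is a motion of $b$ points in which at most $2b$ positions on $\R$ are used: the $b$ initial positions, and one new position for each jump. After an order-preserving relabeling these positions are slots, so the block is a sequence of at most $b$ moves.

We can pass from the configuration $\{1,\ldots,b\}$ to any configuration $\{i_1<\cdots<i_b\}$ by at most $b$ moves, sending $k$ to $i_k$ for $k=b,b-1,\ldots,1$ in this order. No marked point passes another one, so these moves do not affect the braid. We insert such moves before each block, and reversed such moves after each block. Then $\beta$ is realized by
\[ t\leq 3b\lceil\ell/b\rceil\leq 3(\ell+b) \]
moves, starting and ending at $\{1,\ldots,b\}$.

Replace each move by a swap along the same arc, and let $\varphi$ be the product of these $t$ swaps. We may regard $\varphi$ as a braid whose strands are the slots and the finite posts. It preserves $\{1,\ldots,b\}$, and deleting all other strands gives $\beta$. Let $M$ be the exterior of the union of $\widehat\varphi$ and its braid axis. The exterior of $\widehat\beta$ is a Dehn filling of $M$, so $\vol(\widehat\beta)\leq\vol(M)$ by (V3).

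The interior of $M$ is the mapping torus of $\varphi\colon S\to S$. By Lemma \ref{lemma:swap} and the invariance of $d$, we can pass from $\tau$ to $\varphi\tau$ by $f\leq C_1t\log N$ flips. Decompose $S\times[0,1]$ into prisms over the $4N-4$ triangles of $\tau$, layer one ideal tetrahedron on top for each flip, and glue the top to the bottom. After truncating at the punctures and subdividing barycentrically, we obtain a decomposition of $M$ into $O(N+f)$ simplices. Hence $\vol(M)=O(N+f)=O((\ell+b)\log b)$.
\end{proof}

We turn to the lower bound. Recall that an \emph{arc presentation} of a link places it in finitely many pages of the standard open book of $S^3$, with one arc in each page. An arc presentation with $n$ arcs is equivalent to a \emph{grid diagram} of size $n$ \cite{cr}. This is a diagram made of $n$ horizontal and $n$ vertical segments, no two collinear, in which vertical segments always pass over. The least such $n$ is the \emph{arc index} $\alpha(K)$.

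\begin{lemma}
\label{lemma:arc}
There is a constant $c_0>0$ such that for every $n\geq 6$ there is a knot $J$ with $\alpha(J)\leq n$ and $\vol(J)\geq c_0\,n\log n$.
\end{lemma}

\begin{proof}
For $t\geq2$ let $p_t/q_t$ be the continued fraction $[2,2,\ldots,2]$ with $t$ terms. Then $p_t\leq 3^t$ and $p_{t+1}\leq 3p_t$. Fix $t$, and write $p/q=p_t/q_t$. The two-bridge link $K_{p/q}$ is hyperbolic and has a reduced alternating diagram with $t$ twist regions. By \cite[Theorem B.3]{gf},
\[ \vol(K_{p/q})>2v_3t-2.7066\geq t/2. \]

First we construct a link of large volume, following \cite{wa}. Put $\zeta=e^{2\pi \sqrt{-1}/p}$. The maps $\rho(z,w)=(\zeta z,\zeta^qw)$ and $\kappa(z,w)=(\bar z,\bar w)$ generate a dihedral group $G$ of order $2p$ acting on $S^3\subset\C^2$. The quotient $S^3/\langle\rho\rangle$ is the lens space $L(p,q)$, and $L(p,q)\to S^3/G$ is the double cover of the $3$-sphere branched over $K_{p/q}$, up to mirror image. The preimage of $K_{p/q}$ in $S^3$ is the union $L$ of the fixed circles
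\[ L_j=\{(xe^{\pi\sqrt{-1}j/p},\,ye^{\pi\sqrt{-1}jq/p})\mid x,y\in\R,\ x^2+y^2=1\}\qquad(0\leq j<p) \]
of the involutions $\rho^j\kappa$. Since $\gcd(p,q)=1$, these great circles are disjoint, so any two of them have linking number $\pm1$. The group $G$ acts freely on $S^3\setminus L$, so (V1) gives
\begin{equation}
\label{eqn:L}
\vol(L)=2p\vol(K_{p/q})\geq tp.
\end{equation}

Consider the open book with binding $\{w=0\}$ and pages $\{\arg w=\theta\}$. The circle $L_j$ consists of two arcs, which lie in the pages $\theta=\pi jq/p$ and $\theta=\pi jq/p+\pi$. These $2p$ pages are distinct. Thus $L$ has a grid diagram of size $2p$.

Next we turn $L$ into a knot without losing volume. Adding a slightly translated copy of the grid diagram gives a grid diagram of size $4p$ for a link $L'$, in which each component of $L$ is replaced by two parallel copies. Let $\Sigma(\cdot)$ denote the double branched cover. Each meridian of $L$ has even total linking number with $L'$. So $\Sigma(L')$ consists of two copies of the hyperbolic exterior of $L$, joined by $p$ copies of $T^2\times[0,1]$. By (V2),
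\begin{equation}
\label{eqn:double}
\vol(\Sigma(L'))=2\vol(L).
\end{equation}

The diagram of $L'$ is connected, because different circles $L_j$ are linked. Choose $2p-1$ crossings that join the $2p$ components of $L'$ in the pattern of a tree. Replace each of them by the tangle $T$ which is the sum of two rational tangles of slope $\frac13$. The tangle $T$ has no closed components, and it connects its endpoints in the same way as a smoothing of the crossing. So the result is a knot $J$. We draw each copy of $T$ by a fixed diagram of horizontal and vertical segments inside a small square, and perturb collinear segments. This shows that
\[ \alpha(J)\leq Ap \]
for a universal constant $A$.

Remove from $S^3$ small balls around the chosen crossings, and let $Y$ be the double cover of the rest, branched over what remains of $L'$. Then $\Sigma(L')$ is a Dehn filling of $Y$. The manifold $\Sigma(J)$ is obtained by gluing to each boundary torus of $Y$ a copy of the double branched cover $X$ of $T$. This $X$ is Seifert fibered over the disc with two singular fibers of order three, so it is irreducible and has incompressible boundary.

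Each prime summand of $Y$ with non-empty boundary either has incompressible boundary or is a solid torus. In the first case, gluing copies of $X$ does not change its volume, by (V2). In the second case its volume is zero, so gluing cannot decrease it. By (V2) and (V3) we get
\[ \vol(\Sigma(J))\geq\vol(Y)\geq\vol(\Sigma(L')). \]
On the other hand, $\Sigma(J)$ is a Dehn filling of a double cover of the exterior of $J$, so $\vol(\Sigma(J))\leq2\vol(J)$. Together with (\ref{eqn:L}) and (\ref{eqn:double}), this gives
\[ \vol(J)\geq\vol(L)\geq tp\geq \frac{p\log p}{\log 3}. \]

Finally, if $n\geq Ap_2$, take the largest $t$ with $Ap_t\leq n$. Then $p_t>n/(3A)$, and the knot $J$ has the required properties. For the finitely many remaining $n$ we take the figure-eight knot, whose arc index is $6$.
\end{proof}

The knots of Lemma \ref{lemma:arc} may have large genus. We correct this by doubling, using Rudolph's description of annuli by bands \cite{ru}.

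\begin{lemma}
\label{lemma:doubling}
Let $J$ be a non-trivial knot with a grid diagram of size $n$. Then there is a product of $n+1$ bands in $B_n$ whose closure is a knot of volume at least $\vol(J)$.
\end{lemma}

\begin{proof}
Replace each horizontal segment by a disc, and each vertical segment by a half-twisted strip passing in front of the intermediate discs. This is the Bennequin surface of a product of $n$ bands in $B_n$. Every disc meets exactly two strips, so the surface is an annulus with core $J$.

Now repeat one of the bands in the word. On the surface, this plumbs a Hopf band along an arc that crosses the annulus. The new boundary is therefore a twisted Whitehead double of $J$. It is a knot whose exterior contains the exterior of $J$, bounded by an incompressible torus. The claim follows from (V2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $K$ be a non-trivial knot with $g(K)\leq g$ and $b(K)\leq b$. By Theorem \ref{theorem:ito}, it is the closure of a $b(K)$-braid which is a product of at most $2(2g-1+b)$ jumps. The upper bound follows from Lemma \ref{lemma:upper}.

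For the lower bound we first show that there is a constant $c_1>0$ with the following property.
\begin{itemize}
\item[$(\ast)$] For every $n\geq3$ there are a prime $m\leq n$ and a product $\beta\in B_m$ of $m+1$ bands such that $\widehat\beta$ is a knot and $\vol(\widehat\beta)\geq c_1n\log n$.
\end{itemize}
For $n<12$ take $m=3$ and $\beta=(\sigma_1\sigma_2^{-1})^2$, whose closure is the figure-eight knot. For $n\geq12$ let $J$ be the knot given by Lemma \ref{lemma:arc} for $\lfloor n/2\rfloor$, and put $\alpha=\alpha(J)$. Lemma \ref{lemma:doubling} gives a product of $\alpha+1$ bands in $B_\alpha$ whose closure is a knot of volume at least $\vol(J)$. By Bertrand's postulate there is a prime $m$ with $\alpha\leq m\leq2\alpha\leq n$. Stabilizing $m-\alpha$ times proves $(\ast)$.

Take $m$ and $\beta$ as in $(\ast)$ with $n=b$. For $k\geq1$ not divisible by $m$, let $K_k$ be the closure of $\beta^k$. The permutation of $\beta$ is an $m$-cycle and $m$ is prime, so $K_k$ is a knot, and $b(K_k)\leq m\leq b$. The Bennequin surface shows that
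\begin{equation}
\label{eqn:genus}
2g(K_k)\leq k(m+1)-m+1.
\end{equation}
The $k$-fold cyclic cover $S^3\to S^3$ branched along the braid axis restricts to a map of degree $k$ from the exterior of $K_k$ to that of $\widehat\beta$. By (V1),
\begin{equation}
\label{eqn:power}
\vol(K_k)\geq k\vol(\widehat\beta).
\end{equation}

Put
\[ k_0=1+\left\lfloor\frac{2g-2}{m+1}\right\rfloor. \]
Let $k=k_0$ if $m$ does not divide $k_0$, and let $k=k_0-1$ otherwise. By (\ref{eqn:genus}) we have $g(K_k)\leq g$. Since $1+\lfloor x\rfloor\geq(1+x)/2$ for $x\geq0$, we also have
\begin{equation}
\label{eqn:k}
k\geq\frac{k_0}{2}\geq\frac{2g-1+b}{4(b+1)}\geq\frac{g+b}{6b}.
\end{equation}
Therefore (\ref{eqn:power}) gives $\vol(K_k)\geq\frac{c_1}{6}(g+b)\log b$.
\end{proof}

The knots used for $k=1$ and large $b$ are satellites. When the genus is at least the braid index, the same construction can be made to give hyperbolic knots, so Theorem \ref{theorem:main} is also sharp as a statement about hyperbolic volume.

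\begin{theorem}
\label{theorem:hyperbolic}
There is a constant $c'>0$ such that for all $g\geq b\geq3$ there is a hyperbolic knot $K$ with $g(K)\leq g$, $b(K)\leq b$ and $\vol(K)\geq c'(g+b)\log b$.
\end{theorem}

\begin{proof}
For the finitely many pairs with $g<15$ we take the figure-eight knot. Assume that $g\geq15$. Take $m$ and $\beta$ as in $(\ast)$ with $n=\max\{3,\lfloor b/4\rfloor-1\}$, and define $k_0$ and $k$ as above. We have $b/8\leq n\leq b$. So (\ref{eqn:genus}), (\ref{eqn:power}) and (\ref{eqn:k}) show that $K_k$ satisfies the three required inequalities. Moreover $m+1\leq\max\{4,g/4\}$, so $k_0\geq8$ and $k\geq7$. It remains to show that $K_k$ is hyperbolic.

We claim that $\beta$ is pseudo-Anosov. Suppose that it is reducible, and take the orbit of an innermost curve of a reducing system. These curves bound disjoint discs, each containing the same number $r$ of punctures, where $1<r<m$. Since $\beta$ permutes the punctures transitively, the discs contain all of them. Then $r$ divides the prime $m$, a contradiction. If $\beta$ were periodic, its mapping torus would be Seifert fibered, and $\vol(\widehat\beta)$ would vanish by (V2) and (V3). This proves the claim.

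By Thurston's theorem (see \cite{ot}), the complement $W$ of the union of $\widehat\beta$ and its axis is hyperbolic. Expand the cusp of the axis until it touches itself. Every slope on this cusp then has length at least $1$. The complement of $K_k$ is obtained from the $k$-fold cyclic cover of $W$ by filling the lifted cusp, along a slope that covers the meridian of the axis $k$ times. This slope has length at least $k>6$. Hence $K_k$ is hyperbolic by the $6$-theorem \cite{ag,la} and geometrization.
\end{proof}

\begin{remark}
We have not tried to optimize the constants. We also leave open whether hyperbolic knots attain the order $b\log b$ when $g$ is much smaller than $b$, for example when $g=1$. The upper bound of Theorem \ref{theorem:main} applies to them in any case.
\end{remark}

The lemmas also determine the order of the largest volume for a given arc index. The lower bound is Lemma \ref{lemma:arc}. The upper bound follows from Lemmas \ref{lemma:doubling} and \ref{lemma:upper}, since $n+1$ bands are a product of at most $2n+2$ jumps.

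\begin{corollary}
For $n\geq6$, the largest volume of a knot of arc index at most $n$ lies between two positive constant multiples of $n\log n$.
\end{corollary}

\end{document}
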